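\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\gleft}{\textup{\textsc{left}}}
\newcommand{\gright}{\textup{\textsc{right}}}
\newcommand{\gand}{\textup{\textsc{and}}}
\newcommand{\gnot}{\textup{\textsc{not}}}
\newcommand{\nand}{\textup{\textsc{nand}}}
\newcommand{\xor}{\textup{\textsc{xor}}}
\newcommand{\maj}[1]{\langle #1\rangle}

\title{Embedding Boolean circuits into the front\\ of a fungal automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A fungal automaton with update sequence $HV$ is a two-dimensional sandpile
  in which horizontal and vertical topplings alternate.
  Modanese and Worsch (Algorithmica, 2024) proved that its prediction problem
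  is $\Ptime$-complete.
  We give a short proof of their theorem.
  The front of an avalanche that advances at maximum speed obeys a
  one-dimensional majority rule and is unaffected by everything behind it.
  We carry out the entire computation on this front, using one $7\times7$ tile
  with four adjustable cells.
  No diodes, retarders, or estimates of delays are needed.
\end{abstract}

\section{Introduction}

How hard it is to predict the sandpile automaton of Bak, Tang, and
Wiesenfeld~\cite{BTW} depends on the dimension.
The task has efficient parallel algorithms on the line~\cite{Mil} and is
$\Ptime$-complete from dimension three on~\cite{MN}.
The plane has long resisted classification; see the survey~\cite{FP}.

Goles et al.~\cite{GTA} proposed a planar variant, the \emph{fungal automaton}
(FA).
Here a periodic \emph{update sequence} over $\{H,V\}$ prescribes for each step
whether grains move horizontally or vertically.
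They obtained $\Ptime$-completeness for the sequence $H^4V^4$, and Modanese and
Worsch~\cite{MW} then settled the case of strict alternation:

\begin{theorem}[Modanese and Worsch]\label{thm:main}
  For the FA with update sequence $HV$, the following problem is
  $\Ptime$-complete under logspace reductions.

  \textbf{Given} the initial states of a finite rectangle $R$, with all other
  cells in state $0$, a cell $y$ (in binary), and a time bound $T$ (in unary),

  \textbf{decide} whether $y$ has a non-zero state at some time $t\le T$.
\end{theorem}

Goles, Modanese, R\'ios-Wilson, Ruiz-Tala, and Worsch~\cite{GMR} have since
extended the result to every sequence containing both letters.
Their proof rebuilds the components of~\cite{MW} and keeps its architecture.
We prove Theorem~\ref{thm:main} by a different and much smaller construction.
The only result we take for granted is the $\Ptime$-completeness of the circuit
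value problem.

\subsection{Boolean circuits and the CVP}

A circuit has inputs numbered $1,\dots,n$ and $\nand$ gates numbered
$n+1,\dots,N$, where $N>n$.
Each gate $g$ is specified by the numbers $g_1,g_2<g$ of its two sources, and
gate $N$ is the output.
The \emph{circuit value problem} (CVP) asks, for such a circuit $C$ and a string
$x\in\{0,1\}^n$, whether $C(x)=1$.
It is $\Ptime$-complete under logspace reductions~\cite{Lad,GHR}.

We write $\bar u=1-u$ for negation and $\maj{u,v,w}$ for the majority of three
bits.

\subsection{Challenges}

The obstacle to embedding circuits in an FA is that it offers no evident way to
negate or cross signals.
In~\cite{MW} each $\nand$ gate contains its own sources of constant signals,
which must be held back until the inputs of the gate have arrived.
This calls for retarders whose size grows with the circuit, and hence for an
analysis of how sizes and delays depend on one another.
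Diodes keep signals from running backward, and there are separate components
for duplicating, merging, crossing, and switching signals of two polarities.

We let all signals start in the same row and move down at maximum speed.
They then stay synchronized by themselves, and a signal that turns back can
never catch up.
Constant signals travel with the data, so they need not be held back.
The one remaining difficulty is that the constants lie between the data bits,
which have to get past them.
Our tile splits a constant $1$ into $\bar u$ and $u$, sends $u$ on, and
restores the constant as $\bar u\lor u$.

Several ingredients have predecessors.
The tile uses, compressed into single rows, the mechanisms behind the
semicrossings and switches of~\cite{MW}, where a bit is also represented by two
complementary signals.
That the edge of a light cone evolves as an automaton of lower dimension is
familiar from growth models; see, e.g.,~\cite{GG}.
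Exact arrival times are exploited for other sandpile models by Concha-Vega and
Perrot~\cite{CP}.
Finally, as in~\cite{MW}, we exchange two bits by the classical construction
with three $\xor$ gates~\cite{Gol}.

\subsection{Overview of the construction}

The proof has four layers, and each has its own section.
\begin{description}
  \item[Layer 0] is the automaton itself.
  \item[Layer 1] gives the rule by which the \emph{front} passes from one row
    to the next.
  \item[Layer 2] uses this rule to evaluate a \emph{wall} of gates, with one
    tile per gate.
  \item[Layer 3] turns a CVP instance into a wall in logarithmic space.
\end{description}

\section{Layer 0: The Automaton}

Cells are pairs $(i,r)\in\Z^2$, where $i$ is the column and $r$ the row.
Row numbers increase downward.
The state of a cell is its number of grains, an element of $\{0,\dots,7\}$.
In each step all cells with at least $4$ grains \emph{topple} simultaneously.
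In an $H$ step a toppling cell passes one grain to its left neighbor and one to
its right neighbor.
In a $V$ step it passes one grain up and one down.
Either way it loses two grains.
Steps $1,3,5,\dots$ are $H$ steps, steps $2,4,6,\dots$ are $V$ steps, and
\emph{time} $t$ refers to the configuration after $t$ steps.

Up to time $T$, the state of $y$ depends only on the cells within distance $T$
of $y$.
Since $T$ is unary, direct simulation of these cells shows that the problem of
Theorem~\ref{thm:main} is in $\Ptime$.
It remains to prove hardness.

\section{Layer 1: The Front}

Fix \emph{base states} $c_r(i)\in\{0,2,3\}$ for all $r\ge0$ and $i\in\Z$, and
bits $a_0(i)$ for $i\in\Z$.
Start the FA with cell $(i,0)$ in state $c_0(i)+a_0(i)$, with cell $(i,r)$ in
state $c_r(i)$ for $r>0$, and with all rows $r<0$ empty.
Define bits $a_r(i)$, called \emph{signals}, by
\begin{equation}\label{eq:front}
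  a_{r+1}(i)=
  \begin{cases}
    0 & \text{if } c_r(i)=0,\\[2pt]
    \maj{b_r(i-1),\ a_r(i),\ b_r(i+1)} & \text{if } c_r(i)=2,\\[2pt]
    \maj{b_r(i-1),\ \overline{a_r(i)},\ b_r(i+1)} & \text{if } c_r(i)=3,
  \end{cases}
\end{equation}
where $b_r(i)=a_r(i)$ if $c_r(i)=3$, and $b_r(i)=0$ otherwise.

\begin{claim}\label{cl:front}
  For every $r\ge0$, row $r$ does not change before time $2r$, and at time $2r$
  each cell $(i,r)$ is in state $c_r(i)+a_r(i)$.
\end{claim}

\begin{proof}
  We show by induction that at time $2r$ row $r$ has the stated form and no row
  below it has changed yet.
  This is true for $r=0$.
  Assume it for $r$.

  The next step is an $H$ step, in which different rows do not interact.
  The rows below $r$ have all states at most $3$, so they stay as they are.
  In row $r$ the toppling cells are exactly those with $b_r(i)=1$.
  Hence cell $(i,r)$ assumes the state
  \[
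    c_r(i)+a_r(i)-2b_r(i)+k,\qquad\text{where } k=b_r(i-1)+b_r(i+1).
  \]
  For $c_r(i)=0,2,3$ this equals $a_r(i)+k$, $\;2+a_r(i)+k$, and
  $2+\overline{a_r(i)}+k$, respectively.
  In each case it is at least $4$ exactly when $a_{r+1}(i)=1$.
  In the following $V$ step, cell $(i,r+1)$ therefore receives $a_{r+1}(i)$
  grains from above.
  No cell below row $r$ topples, so nothing else changes below row $r$.
\end{proof}

From now on we can forget about topplings and work with~\eqref{eq:front} alone.

\section{Layer 2: Walls of Gates}

We use four types of gates:
\[
  \gleft(u,v)=u,\qquad \gright(u,v)=v,\qquad
  \gand(u,v)=u\land v,\qquad \gnot(u,v)=\bar v .
\]
A \emph{wall} of depth $d$ consists of input bits $z_0(j)$ and gates
$G_{\ell,j}$ of these types, for $j\in\Z$ and \emph{levels} $0\le\ell<d$.
It computes the bits
\[
  z_{\ell+1}(j)=G_{\ell,j}\bigl(z_\ell(j),\,z_\ell(j+1)\bigr).
\]

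\subsection{The Tile}

Every gate is realized by the $7\times7$ array of base states in
Figure~\ref{fig:tile}(a).
The type of the gate determines the four entries $\alpha,\beta,\gamma,\delta$
according to Figure~\ref{fig:tile}(c).

\begin{figure}[ht]
  \centering
  \begin{tabular}{c@{\qquad\qquad}c}
    $\begin{array}[t]{c|ccccccc}
        & 0&1&2&3&4&5&6\\ \hline
      0 & 3&3&3&3&0&0&0\\
      1 & 3&3&0&3&3&0&0\\
      2 & 3&3&3&3&3&0&3\\
      3 & \alpha&\beta&2&3&0&\gamma&3\\
      4 & 3&3&3&3&3&3&0\\
      5 & 3&3&0&3&\delta&0&0\\
      6 & 3&0&0&0&3&3&3
    \end{array}$
    &
    $\begin{array}[t]{c|ccccccc}
        & 0&1&2&3&4&5&6\\ \hline
      0 & 0&u&1&0&0&0&0\\
      1 & u&\bar u&0&1&0&0&0\\
      2 & \bar u&u&0&0&1&0&0\\
      3 & u&\bar u&u&1&0&0&\bar v\\
      4 & \bar p&0&p&0&0&\bar q&{*}\\
      5 & 0&1&0&p&\bar q&0&0\\
      6 & 1&0&0&{*}&w&0&0\\ \hline
      7 & 0&0&0&0&0&w&1
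    \end{array}$
    \\ \noalign{\medskip}
    (a) Base states & (b) Signals
  \end{tabular}

  \bigskip
  $\begin{array}{l|cccc|ccc}
            & \alpha&\beta&\gamma&\delta & p&q&w\\ \hline
    \gleft  & 3&0&0&3 & u&1&u\\
    \gright & 0&3&3&3 & 1&v&v\\
    \gand   & 3&0&3&3 & u&v&u\land v\\
    \gnot   & 0&3&3&2 & 1&v&\bar v
  \end{array}$

  \medskip
  (c) The four types
  \caption{The tile. Its own input is $u$, and the input of its right neighbor
    is $v$. The two signals marked $*$ fall on cells of base state $0$ and have
    no effect.}
  \label{fig:tile}
\end{figure}

Informally, rows $0$ to $3$ split the constant $1$ into $\bar u$ and $u$, and
row $4$ restores it to the left of $u$.
Row $3$ also allows either operand to be replaced by $1$, which yields the
operands $p$ and $q$.
Row $5$ computes $p\land q$ or $p\land\bar q$, and row $6$ brings the result
next to a constant again.

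\begin{claim}\label{cl:tile}
  Place tiles of arbitrary types side by side, infinitely in both directions.
  Suppose the signals in the top row of the $j$-th tile are
  $(0,u_j,1,0,0,0,0)$, for all $j\in\Z$.
  Then the signals in the row just below the $j$-th tile are
  $(0,0,0,0,0,w_j,1)$, where $w_j$ is the value of its gate on $(u_j,u_{j+1})$.
\end{claim}

\begin{proof}
  We verify Figure~\ref{fig:tile}(b) row by row, for all tiles at once.
  Consider a tile with $u=u_j$ and $v=u_{j+1}$.
  Its neighbors enter~\eqref{eq:front} only through their adjacent columns.
  \begin{itemize}
    \item In column $6$ of the left neighbor we have $b=\bar u$ in row $3$.
      In every other row $b=0$, since the base state or the signal is $0$.
    \item Column $0$ of the right neighbor matters only in rows $2$, $3$, and
      $6$, where our column $6$ has a non-zero base state.
      It has $b=\bar v$ in row $2$ and $b=1$ in row $6$.
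      In row $3$ it affects only a signal marked $*$.
  \end{itemize}
  The following table lists the right-hand side of~\eqref{eq:front} for every
  cell.
  A plain $0$ stands for a cell of base state $0$.
  \[
    \setlength{\arraycolsep}{4pt}
    \renewcommand{\arraystretch}{1.15}
    \begin{array}{l|ccccccc}
      \text{row} & 0&1&2&3&4&5&6\\ \hline
      0 & \maj{0,1,u} & \maj{0,\bar u,1} & \maj{u,0,0} & \maj{1,1,0}
        & 0 & 0 & 0\\
      1 & \maj{0,\bar u,\bar u} & \maj{u,u,0} & 0 & \maj{0,0,0}
        & \maj{1,1,0} & 0 & 0\\
      2 & \maj{0,u,u} & \maj{\bar u,\bar u,0} & \maj{u,1,0} & \maj{0,1,1}
        & \maj{0,0,0} & 0 & \maj{0,1,\bar v}\\
      3\ (\gleft) & \maj{\bar u,\bar u,0} & 0 & \maj{0,u,1} & \maj{0,0,0}
        & 0 & 0 & {*}\\
      3\ (\gand) & \maj{\bar u,\bar u,0} & 0 & \maj{0,u,1} & \maj{0,0,0}
        & 0 & \maj{0,1,\bar v} & {*}\\
      3\ (\text{others}) & 0 & \maj{0,u,0} & \maj{\bar u,u,1} & \maj{0,0,0}
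        & 0 & \maj{0,1,\bar v} & {*}\\
      4 & \maj{0,p,0} & \maj{\bar p,1,p} & \maj{0,\bar p,0} & \maj{p,1,0}
        & \maj{0,1,\bar q} & \maj{0,q,0} & 0\\
      5\ (\delta=3) & \maj{0,1,1} & \maj{0,0,0} & 0 & {*}
        & \maj{p,q,0} & 0 & 0\\
      5\ (\delta=2) & \maj{0,1,1} & \maj{0,0,0} & 0 & {*}
        & \maj{p,\bar q,0} & 0 & 0\\
      6 & \maj{0,0,0} & 0 & 0 & 0
        & \maj{0,\bar w,0} & \maj{w,1,0} & \maj{0,1,1}
    \end{array}
  \]
  Each line for row $r$ evaluates to row $r+1$ of Figure~\ref{fig:tile}(b).
  In particular $w=p\land q$ if $\delta=3$ and $w=p\land\bar q$ if $\delta=2$.
  By Figure~\ref{fig:tile}(c) this is the value of the gate.
\end{proof}

\subsection{Stacking Tiles}\label{sec:stack}

The output pattern in Claim~\ref{cl:tile} has the form of the input pattern,
shifted four columns to the right.
So, given a wall, we place the tile for $G_{\ell,j}$ with its upper left corner
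at the cell $(7j+4\ell,\,7\ell)$.
Rows $r\ge 7d$ get base state $0$.
We set $a_0(7j+1)=z_0(j)$ and $a_0(7j+2)=1$ for all $j$, and $a_0(i)=0$ in all
other columns.
Induction on $\ell$ with Claim~\ref{cl:tile} gives
\begin{equation}\label{eq:wall}
  a_{7\ell}(7j+4\ell+1)=z_\ell(j)
  \qquad\text{for all } j\in\Z \text{ and } 0\le\ell\le d.
\end{equation}

\section{Layer 3: From a Circuit to a Wall}

\subsection{Evaluating a Circuit on a List}

Consider three operations on a finite list of bits.
Each acts at a specified place and leaves the other entries alone:
\[
  \text{\emph{copy}: } (u)\to(u,u),\qquad
  \text{\emph{conjoin}: } (u,v)\to(u\land v),\qquad
  \text{\emph{negate}: } (u)\to(\bar u).
\]

\begin{claim}\label{cl:list}
  From a circuit $C$ one can compute in logarithmic space a sequence of
  $O(N^2)$ operations that turns any input $x$ into a list with last entry
  $C(x)$.
\end{claim}

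\begin{proof}
  Suppose a fixed sequence of operations replaces adjacent entries $u,v$ by
  $f(u,v)$.
  Together with copying, and writing $e=f(u,v)$, it lets us perform
  \begin{equation}\label{eq:trick}
    (u,v)\to(u,u,v,v)\to(u,e,v)\to(u,e,e,v)\to\bigl(f(u,e),f(e,v)\bigr).
  \end{equation}
  We can take $f=\nand$, by conjoining and then negating.
  In this case~\eqref{eq:trick} ends in $(\bar u\lor v,\;u\lor\bar v)$, and the
  $\nand$ of these two bits is the $\xor$ of $u$ and $v$.
  So we can also take $f=\xor$, and then~\eqref{eq:trick} ends in $(v,u)$.
  Thus a fixed sequence of operations swaps two adjacent entries.

  Now treat the gates $g=n+1,\dots,N$ in order, starting each with a list that
  holds the values of the inputs and gates $1,\dots,g-1$.
  Copy entry $g_1$ and move the new copy to the end of the list by swaps.
  Do the same with entry $g_2$.
  Then replace the last two entries by their $\nand$, which is the value of $g$.
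  This takes $O(N)$ operations per gate, and a constant number of counters
  suffices to generate them.
\end{proof}

\subsection{One Level per Operation}\label{sec:level}

We store the list at consecutive positions of $z_\ell$ and ignore all other
positions.
Initially $z_0(j)=x_j$ for $1\le j\le n$, and $z_0(j)=0$ otherwise.
A $\gleft$ gate keeps a bit at its position, while a $\gright$ gate moves a bit
one position down in index.
Hence one level of the wall performs one operation if its gates $G_{\ell,j}$
are chosen as follows.
\begin{center}
  \begin{tabular}{l|ccc|c}
    operation & $j<s$ & $j=s$ & $j>s$ & start of the list\\ \hline
    copy the entry at position $s$
      & \gright & \gleft & \gleft & decreases by $1$\\
    conjoin the entries at positions $s$, $s+1$
      & \gleft & \gand & \gright & unchanged\\
    negate the entry at position $s+1$
      & \gright & \gnot & \gright & decreases by $1$
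  \end{tabular}
\end{center}
In each case the new list again occupies consecutive positions.
Claim~\ref{cl:list} therefore yields a wall of depth $d=O(N^2)$ with
$z_d(j^*)=C(x)$, where $j^*$ is the final position of the last entry.

\subsection{Constructor}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Given $C$ and $x$, take the wall of Section~\ref{sec:level} and tile it as in
  Section~\ref{sec:stack}.
  Let
  \[
    i^*=7j^*+4d+1,\qquad y=(i^*,7d),\qquad T=14d,
  \]
  and let $R$ consist of the cells $(i,r)$ with $0\le r\le7d$ and
  $|i-i^*|\le7d$.
  Set all base states and all bits $a_0(i)$ outside $R$ to $0$.
  Rule~\eqref{eq:front} reaches only one column to each side per row, so this
  does not alter $a_{7d}(i^*)$.
  By~\eqref{eq:wall} that signal equals $z_d(j^*)=C(x)$.
  The base state of $y$ is $0$.
  By Claim~\ref{cl:front}, cell $y$ is therefore in state $0$ before time $T$
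  and in state $C(x)$ at time $T$.
  So $(R,y,T)$ is a yes-instance if and only if $C(x)=1$.

  The numbers $d$ and $j^*$ are found by running the generator of
  Claim~\ref{cl:list} while counting the operations and tracking both ends of
  the list.
  To output the state of a cell $(i,r)$ with $r<7d$, compute
  $\ell=\lfloor r/7\rfloor$ and $j=\lfloor(i-4\ell)/7\rfloor$.
  Rerun the generator up to the operation of level $\ell$ to find the type of
  $G_{\ell,j}$.
  Then look up the base state in Figure~\ref{fig:tile}, adding $a_0(i)$ if
  $r=0$.
  All numbers involved are $O(N^2)$ in absolute value, so the reduction runs in
  logarithmic space.
\end{proof}

\section{Summary}

The $\Ptime$-completeness of prediction for fungal automata with update
sequence $HV$ follows from the rule~\eqref{eq:front} and a single tile.
The hard instances use only the states $0$, $2$, $3$, and $4$, with every $4$ in
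the top row.
Their side length is $O(N^2)$, compared with the bound $O(N^4)$ in~\cite{MW}.
Our reduction makes real use of the bound $T$, which is part of the input in
Theorem~\ref{thm:main}.
The embedding of~\cite{MW} additionally displays the answer in the final stable
configuration, whereas we claim nothing about times after $T$.

\end{document}
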